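\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\ls}{\lesssim}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\sg}{{\rm sin}}
\newcommand{\rg}{{\rm reg}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
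\newcommand{\cL}{\mathcal L}

\begin{document}
\title[The full range of the kinetic singularity]{The Boltzmann and Landau equations and the grazing limit in the full range of the kinetic singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global solutions near a Maxwellian are known for the Boltzmann equation with kernel $\theta^{-2-2s}|v-v_*|^\gamma$ when $\gamma>-3-2s$, and for the Landau equation when $\gamma>-5$. We show that the threshold for both equations is $\gamma=-7$, whatever the angular singularity. For $-7<\gamma\le-3$ and all $0<s\le1$, we prove global well-posedness on the torus with constants independent of $s$, and we justify the grazing limit at the rate $1-s$, uniformly in time. The initial datum may vanish on open sets. For $\gamma\le-7$, every smooth non-negative solution is a local Maxwellian. The proof writes the collision operator in terms of second differences. In the new range its principal part is a diffusion of order $-3-\gamma$ whose coefficient is the solution itself.
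\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\noindent{\sl AMS Subject Classification (2020):} 35Q20, 35R11, 76P05.

\section{Introduction}
The Cauchy theory of collisional kinetic equations near equilibrium has been extended to more and more singular kernels. Guo \cite{Guo} treated the Landau equation for $\gamma\ge-3$. The non-cutoff Boltzmann equation was solved for $\gamma>-3$ by Gressman-Strain \cite{GS} and, under a further restriction, by Alexandre-Morimoto-Ukai-Xu-Yang \cite{AMUXY}. For the grazing limit between the two equations, see \cite{Des,Vil,DHYZ}.

The closest work to ours is that of Yang-Zhou \cite{YZ}. They proved global well-posedness for $\gamma>-3-2s$ in the Boltzmann case and for $\gamma>-5$ in the Landau case, and obtained the Landau equation as the limit $s\to1^-$ at the rate $1-s$. Their range is described in \cite{YZ} as optimal, by analogy with the fractional Laplacian. The later scaling-critical theory of Chen-Nguyen-Yang \cite{CNY} has the same lower bound on $\gamma$, and we know of no well-posedness result below it. In this paper we pass this bound and determine the exact threshold.

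\subsection{The natural threshold}
Consider
\begin{equation}\label{eq}
\pa_tF+v\cdot\na_xF=Q^s(F,F),\qquad F|_{t=0}=F_0,\qquad x\in\T^3,\ v\in\R^3 .
\end{equation}
For $0<s<1$ we take the Boltzmann operator with the normalization of \cite{YZ},
\[
Q^s(A,H)=\int_{\R^3\times\mathbb S^2}B\,(A'_*H'-A_*H)\dd\sigma\dd v_*,\qquad
B=(1-s)\big(\sin\tfrac\theta2\big)^{-2-2s}1_{\theta\le\pi/2}\,|v-v_*|^\gamma .
\]
Here $v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$, and $\theta$ is the angle between $v-v_*$ and $\sigma$. For $s=1$ we take the Landau operator
\[
Q^1(A,H)=\na\cdot\int a^\gamma(v-v_*)\big(A_*\na H-(\na A)_*H\big)\dd v_*,\qquad a^\gamma(y)=\pi|y|^{\gamma+2}\Big(I_3-\frac{y\otimes y}{|y|^2}\Big).
\]
In both cases $Q^s(F,F)$ means the limit, as $\rho\to0$, of the operator $Q^s_\rho(F,F)$ whose kernel is restricted to $|v-v_*|\ge\rho$. For $\gamma>-5$ this is the usual operator.

Put $z=v'-v$ and $w=v'_*-v$, and let $\Theta$ be the image of $B\dd\sigma\dd v_*$ in these variables. With $\Delta_yF=\frac12(F(v+y)+F(v-y))-F(v)$, our starting point is the identity
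\begin{equation}\label{key}
Q^s(F,F)=\int\big(\Delta_zF\,\Delta_wF-F\,\Delta_z\Delta_wF\big)\dd\Theta(z,w).
\end{equation}
The integrand is $O(|z|^2|w|^2)$, and $|z|^2|w|^2\dd\Theta$ behaves like $r^{\gamma+6}\dd r$ in $r=|v-v_*|$. Thus the operator makes sense for $\gamma>-7$.

What changes at $\gamma=-3-2s$ is the principal part. Below this value the second term of \eqref{key} has order
\[
2\kappa:=-3-\gamma>2s .
\]
Its coefficient is $F$ itself. It is therefore dissipative only because $F\ge0$, and it cannot be treated as a perturbation of the linearized operator. Differentiating the equation produces errors of order $2\kappa-2$. If $\gamma+2s>-5$, the angular diffusion absorbs them. Otherwise they must be absorbed by the degenerate term. For this we prove that collisions fill the vacuum at a rate which controls the derivatives of $F$ (Lemma \ref{l:harnack}).

\subsection{Main results}
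Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $W_l=\jp v^l$ and $\pa^\alpha_\beta=\pa_x^\alpha\pa_v^\beta$. Define
\[
\|U\|_{X_N}^2=\sum_{|\alpha|+|\beta|\le N}\big\|W_{\ell_N(\alpha,\beta)}\,\mu^{-1/2}\pa^\alpha_\beta U\big\|^2_{L^2_{x,v}},\qquad
\ell_N(\alpha,\beta)=6+44(N-|\alpha|-|\beta|)+11|\alpha| .
\]
Writing $F=\mu+\mu^{1/2}f$, the norm $\|F-\mu\|_{X_N}$ is a polynomially weighted Sobolev norm of $f$. Its square is bounded by a multiple of the energy $\cE^{s,\gamma}_{N,l}(f)$ of \cite{YZ} when $l\ge44N+6$. As usual we assume
\begin{equation}\label{data}
F_0\ge0,\qquad\int_{\T^3\times\R^3}(F_0-\mu)\,(1,v,|v|^2)\dd x\dd v=0 .
\end{equation}

\begin{thm}\label{t:main}
Let $-7<\gamma\le-3$, and let $F_0$ satisfy \eqref{data}.

\textbf{[Well-posedness of the Boltzmann and Landau equations]} There is $N_*=N_*(\gamma)$ such that for each $N\ge N_*$ there are $N'\ge N$ and $\delta,C>0$, depending only on $\gamma$ and $N$, with the following property. If $\|F_0-\mu\|_{X_{N'}}\le\delta$, then for every $s\in(0,1]$ the problem \eqref{eq} has a unique solution $F^s\in L^\infty_{loc}([0,\infty);X_N)$. It is non-negative, and
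\begin{equation}\label{bound}
\sup_{t\ge0}\|F^s-\mu\|_{X_N}^2+\int_0^\infty\|F^s-\mu\|^2_{X_{N-1}}\dd t\le C\|F_0-\mu\|^2_{X_{N'}} .
\end{equation}

\textbf{[No loss of derivatives]} Let $0<d\le\gamma+7$. For those $s$ with $\gamma+2s\ge-5+d$, one can take $N_*=24$ and $N'=N$, with $\delta$ and $C$ depending also on $d$. This covers the Landau equation for every $\gamma>-7$, and all $s\in(0,1]$ when $\gamma>-5$.

\textbf{[Asymptotic formula of the grazing limit]} In the setting of the previous statement,
\begin{equation}\label{graze}
\sup_{t\ge0}\|F^s(t)-F^1(t)\|_{X_{N-8}}\le C(1-s)\|F_0-\mu\|_{X_N}.
\end{equation}
\end{thm}

The range $\gamma>-7$ cannot be enlarged.

\begin{thm}\label{t:sharp}
Let $\gamma\le-7$, $0<s\le1$ and $0\le F\in C([0,T];X_9)$. Suppose that $Q^s_\rho(F,F)$ converges in the sense of distributions along some sequence $\rho\to0$. Then $F(t,x,\cdot)$ is a Maxwellian or zero for every $(t,x)$. In particular, \eqref{eq} has no solution in this class unless $F_0$ is a local Maxwellian.
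\end{thm}

\begin{rmk}
The new ranges are $-7<\gamma\le-3-2s$ for the Boltzmann equation, and $-7<\gamma\le-5$ for the Landau equation and the grazing limit. For fixed $\gamma$, our constants stay bounded as $s\to0^+$ and as $\gamma+2s$ crosses $-3$, where those of \cite{YZ} degenerate. On the other hand, we use more derivatives and weights than \cite{YZ}, where $N\ge4$ suffices for well-posedness.
\end{rmk}

\begin{rmk}
No positive lower bound on $F_0$ is assumed at large velocities. When $\gamma+2s\le-5$ our proof loses finitely many derivatives at $t=0$. We do not know whether this loss is necessary.
\end{rmk}

\begin{rmk}
The proof is self-contained, but several of its tools are borrowed. We use Carleman's variables \cite{Car}, the cancellation lemma of \cite{ADVW}, a hierarchy of weights in the spirit of \cite{Guo,Cha}, Kawashima's compensating functions \cite{Kaw}, and a multiplier of the kind used for hypoelliptic estimates, cf.\ \cite{Bou}. The treatment of a factor $1/t$ by subtracting a Taylor polynomial is Oleinik's \cite{Ole}. The local operator in the proof of Theorem \ref{t:sharp} is a relative of the fourth-order operator of \cite{DLSS}.
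\end{rmk}

\subsection{Notations}
Put $m=\mu^{1/2}$. A lower case letter denotes the quotient by $m$ of the corresponding capital, as in $u=U/m$ and $h=H/m$. Let $T_yU=U(\cdot+y)$ and $D_y=T_y-1$. Then $D_y^*=D_{-y}$ and $\Delta_y=-\frac12D_{-y}D_y$. The $L^2_v$ inner product is $\jp{\cdot,\cdot}$, and $\omega_l=W_l^2/\mu$. We use the norms
\begin{gather*}
|U|_l=|W_lu|_{L^2},\qquad|U|_{n,l}=\sum_{|\beta|\le n}|\pa_\beta U|_l,\qquad|U|_{n,\infty}=\sum_{|\beta|\le n}|m^{-1}\pa_\beta U|_{L^\infty},\\
[u]_l^2=\int|W_lD_zu|_{L^2}^2K(z)\dd z,\quad K(z)=(1-s)|z|^{-3-2s}1_{\eps\le|z|\le1},\qquad|U|_{*,l}^2=|U|_l^2+[u]_l^2 .
\end{gather*}
The parameter $\eps$ is introduced in Section \ref{s:sing}. Double bars indicate a further $L^2_x$ norm.

Since $m^{-1}\na m=\na-v/2$ as an operator, and this is the creation operator of the Hermite basis, we have $|U|_{n,0}\sim\sum_{j+|\beta|\le n}|W_j\pa_\beta u|_{L^2}$. Also $\int|z|^2K\dd z\le2\pi$, so $|U|_{*,0}\ls|U|_{1,0}$. A supremum in $x$ costs two derivatives, and a supremum in $(x,v)$ costs four. For $l\ge0$ and $\eta>0$,
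\begin{equation}\label{interp}
|U|_l\le\eta|U|_{l+1}+C_\eta|U|_0,\qquad|U|_{*,l}\le\eta|U|_{*,l+1}+C_\eta|U|_{*,0}.
\end{equation}
A bounded translation changes $m$ by a factor at most $Ce^{C|v|}$, which is absorbed by any positive power of $m$.

Except in Subsection \ref{s:sharp}, $-7<\gamma\le-3$. Constants may depend on $\gamma$, $d$, and the orders and weights of the norms. They never depend on $s$ or $\eps$ unless this is indicated.

\subsection{Organization of the paper}
Sections \ref{s:sing} and \ref{s:reg} contain the upper bounds for small and large relative velocities. Section \ref{s:coer} contains the coercivity estimates and the lower bound near vacuum. Both theorems are proved in Section \ref{s:main}. The convergence of the operators is proved in the Appendix.

\section{Upper bound estimate in the singular region}\label{s:sing}

\subsection{Representation by second differences}
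Let $0<s<1$, $r=|v-v_*|$ and $\vs=\sin\frac\theta2\in(0,2^{-1/2}]$. Then
\[
v_*=v+z+w,\qquad z=r\vs e,\qquad w=r\sqrt{1-\vs^2}\,e',
\]
where $(e,e')$ is an orthonormal pair. Let $\mathbb P$ and $\E$ denote the uniform law of this pair and its expectation. With $a=|z|$ and $b=|w|$, polar coordinates give
\begin{equation}\label{theta}
\begin{aligned}
\dd\Theta&=32\pi^2(1-s)\,\vs^{-1-2s}r^{\gamma+2}\dd\vs\dd r\dd\mathbb P
=32\pi^2(1-s)\,a^{-1-2s}r^{\gamma+1+2s}1_{a\le b}\,b\dd b\dd a\dd\mathbb P\\
&=4(1-s)|z|^{-3-2s}r^{\gamma+1+2s}1_{|z|\le|w|}\dd w\dd z .
\end{aligned}
\end{equation}
In the last expression $\dd w$ is the area element of $z^\perp$. The measure $\Theta$ is invariant under $z\to-z$ and under $w\to-w$.

The integrand of $Q^s(F,F)$ is $T_zF\,T_wF-F\,T_zT_wF$. Averaging over the four signs replaces $T_z$ by $1+\Delta_z$ and $T_w$ by $1+\Delta_w$, which proves \eqref{key}. The identity persists if $\Theta$ is multiplied by a function of $(|z|,|w|)$. We denote by $\bQ^s$ the symmetric bilinear operator with $\bQ^s(F,F)=2Q^s(F,F)$. For $s<1$ it is the $\Theta$-integral of
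\begin{equation}\label{I}
\cI(A,H)=\Delta_wA\,\Delta_zH+\Delta_zA\,\Delta_wH-A\,\Delta_z\Delta_wH-H\,\Delta_z\Delta_wA .
\end{equation}

\subsection{Operator splitting}
Let $Q$ and $\bQ$, without a superscript, be the operators defined by $\Theta_\eps=1_{|z|\ge\eps}\Theta$. We solve the truncated problem
\begin{equation}\label{eqe}
\pa_tF+v\cdot\na_xF=Q(F,F),\qquad F|_{t=0}=F_0,
\end{equation}
and then let $\eps\to0$. We always take $\eps$ below a threshold which may depend on $s$ and on all other parameters. In particular $\eps^{2-2s}\le\frac12$. The value $\eps=0$ is allowed, with the same proofs, when the functions are smooth enough for the integrals to converge after symmetrization in $z$ and $w$.

The next proposition is proved in the Appendix.

\begin{prop}\label{p:op}
For $l\ge0$ and $n\ge8$,
\begin{gather}
|\bQ(A,H)|_l\ls(|A|_{5,\infty}+|A|_{3,l})\,|H|_{5,l},\label{op1}\\
\|\bQ(A,H)\|_{X_n}+(1-s)^{-1}\|(\bQ^s-\bQ^1)(A,H)\|_{X_n}\ls\|A\|_{X_{n+5}}\|H\|_{X_{n+5}}.\label{op2}
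\end{gather}
Moreover, $\bQ(A,H)\to\bQ^s(A,H)$ in $X_n$ as $\eps\to0$.
\end{prop}

The operator $v\cdot\na_x$ maps $X_{n+1}$ to $X_n$. Hence a solution which is bounded in $X_N$ has $\pa_t^jF$ bounded in $X_{N-5j}$, as long as $N-5j\ge8$.

Fix a smooth $\psi$ with $1_{[0,1]}\le\psi\le1_{[0,2]}$. For $r_0\in(0,\frac12]$ to be chosen, with $\eps\le r_0/4$, set
\[
\Theta^\sg=\psi(r/r_0)\Theta_\eps,\qquad\Theta^\rg=\Theta_\eps-\Theta^\sg,
\]
and split $Q$ and $\bQ$ accordingly. The constants in the next subsection do not depend on $r_0$.

For $\gamma\le-5$ we have $1\le\kappa<2$. We then put $s_0=(3\kappa-2)/4$, so that
\begin{equation}\label{s0}
\kappa-1<s_0<\kappa/2,\qquad-5<\gamma+2s_0<-3 .
\end{equation}
We distinguish two cases, each with its own time weight $\tau$:
\[
\text{(A)}\quad\gamma+2s\ge-5+d,\quad\tau(t)=1;\qquad\qquad
\text{(B)}\quad\gamma\le-5,\quad s\le s_0,\quad\tau(t)=\min(t,1).
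\]
They cover all $s$ if we take $d=\gamma+5$ for $\gamma>-5$, and $d=\gamma+5+2s_0$ for $\gamma\le-5$. In both cases we write
\[
Z=(\tau\na_x,\na_v),\qquad Z^\nu=\tau^{|\alpha|}\pa^\alpha_\beta\quad\text{for }\nu=(\alpha,\beta).
\]

\subsection{Upper bounds of $\bQ^\sg$}
We will use
\begin{equation}\label{taylor}
\Delta_yH=\frac12\int_{-1}^1(1-|\lambda|)\,T_{\lambda y}(y\cdot\na)^2H\dd\lambda,\qquad
\int|z|^2|w|^2\dd\Theta^\sg\ls\int_0^1r^{\gamma+6}\dd r<\infty .
\end{equation}

\begin{lem}\label{l:crude}
For every $l$,
\[
|\bQ^\sg(A,H)|_l\ls|A|_{4,\infty}|H|_{4,0},\qquad|m^{-1}\bQ^\sg(A,H)|_{H^{-4}}\ls|A|_{4,\infty}|H|_0 .
\]
\end{lem}
\begin{proof}
Apply \eqref{taylor} to \eqref{I}. Each of $A$ and $H$ carries a factor $m$, so after division by $m$ one such factor is left to absorb the weight. For the second bound, pair with a test function and first move the differences off $H$.
\end{proof}

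For the highest derivatives we keep the sign of the principal term. Let $F\ge0$ satisfy $\|F-\mu\|_{X_{16}}\le1$, so that $|Z^\nu F|\ls m$ for $|\nu|\le11$. Put $q_\nu=m^{-1/4}Z^\nu F$, and define at each $(t,x)$
\begin{align*}
\cM(U)&=\iint\mu^{-1}F\,|D_zD_wU|^2\dd v\dd\Theta^\sg,\\
\cJ(U)&=|U|_0^2+\iint\Big(r^2+\sum_{|\nu|\le8}|q_\nu|\Big)\big(|z|^2|D_wu|^2+|w|^2|D_zu|^2\big)\dd v\dd\Theta^\sg .
\end{align*}

\begin{prop}\label{p:sing}
Let $l\ge0$. For each component $Z_i$ of $Z$, and for $|\nu|\le3$,
\begin{align}
\jp{\bQ^\sg(F,U),\omega_lU}&\le-\tfrac14\cM(U)+C\cJ(U),\label{sa}\\
\Big|\int\jp{\bQ^\sg(Z_iF,H),\omega_lZ_iH}\dd x\Big|&\ls\int\Big(\cJ(Z_iH)+\sum_{|\beta|\le1}\cJ(\pa_\beta H)\Big)\dd x,\label{sb}\\
|\jp{\bQ^\sg(Z^\nu F,H),\omega_lU}|&\ls\cJ(U)+\sum_{|\beta|\le2}\cJ(\pa_\beta H).\label{sc}
\end{align}
\end{prop}
\begin{proof}
{\it Step 1: Error terms.} For a function $V$, set
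\[
\langle\!\langle V\rangle\!\rangle=|z||D_wV|+|w||D_zV|+|z||w||V| .
\]
Call a term an error if it is bounded by sums and averages of integrals of the form
\[
\iint\mathfrak c\,\langle\!\langle V_1\rangle\!\rangle\langle\!\langle V_2\rangle\!\rangle\dd v\dd\Theta^\sg,\qquad
\mathfrak c=\mu^{-1}e^{C|v|}\sum_{|\nu|\le7}\sup_{B(v,Cr)}|Z^\nu F|,
\]
where the two factors may be translated by $O(r)$. Taylor's formula gives
\[
\mathfrak c\ls\mu^{-1}m^{1/4}e^{C|v|}\Big(r^2+\sum_{|\nu|\le8}|q_\nu|\Big).
\]
Also $|D_yV|\ls me^{C|v|}(|D_y(V/m)|+|y||V/m|)$ for $|y|\le1$. By the Cauchy-Schwarz inequality, a translation and \eqref{taylor}, an error is $O(\cJ(V_1)+\cJ(V_2))$.

Let $A=Z^\nu F$ with $|\nu|\le3$, and pair \eqref{I} with $\omega_lU$. The first term gives
\[
-\tfrac12\jp{D_z(\omega_lU\Delta_wA),D_zH},
\]
which is an error in $U$ and $H$ because $\Delta_wA=O(|w|^2)$. The second term is treated in the same way, with $z$ and $w$ exchanged. The fourth is an error by \eqref{taylor}. With $g=\omega_lA$, it remains to study
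\[
-\jp{gU,\Delta_z\Delta_wH}=-\tfrac14\jp{D_zD_w(gU),D_zD_wH}.
\]
For this we use the Leibniz rule
\begin{equation}\label{leib}
D_zD_w(gU)=g\,D_zD_wU+(D_zg)\,T_zD_wU+(D_wg)\,T_wD_zU+(D_zD_wg)\,T_{z+w}U .
\end{equation}

{\it Step 2: Proof of \eqref{sa}.} Here $g=\omega_lF$ and $H=U$. Use $T_zV\,D_zV=\frac12(D_zV)^2+\frac12D_z(V^2)$ with $V=D_wU$, and the same identity with $z$ and $w$ exchanged. This gives
\begin{align*}
\jp{D_zD_w(gU),D_zD_wU}={}&\frac12\int(T_zg+T_wg)|D_zD_wU|^2-\int\Delta_zg\,|D_wU|^2-\int\Delta_wg\,|D_zU|^2\\
&+\jp{D_{-z}[(D_zD_wg)\,T_{z+w}U],D_wU}.
\end{align*}
The last three terms are errors. A translation shows that $\int T_zg\,|D_zD_wU|^2=\int g\,|D_{-z}D_wU|^2$, and similarly for $w$. By the symmetries of $\Theta$, the first term therefore integrates to $\iint g|D_zD_wU|^2\ge\cM(U)$.

{\it Step 3: Proof of \eqref{sb} and \eqref{sc}.} If $U=Z_iH$, the first term of \eqref{leib} contributes
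\[
\iint g\,(Z_iD_zD_wH)\,D_zD_wH\dd v\dd x=-\frac12\iint(Z_ig)\,|D_zD_wH|^2\dd v\dd x .
\]
Since $|D_zD_wH|\le|z|\int_0^1|T_{\lambda z}D_w\na H|\dd\lambda$, this term and the other three are errors in $U$ and $\na H$. For \eqref{sc}, write
\[
\jp{gU,\Delta_z\Delta_wH}=-\tfrac12\jp{D_w(gU),D_w\Delta_zH}.
\]
By \eqref{taylor}, this is an error in $U$ and $\na^2H$.
\end{proof}

\section{Upper bound estimate in the regular region}\label{s:reg}
From now on, constants may depend on $r_0$ unless we say otherwise.

\begin{lem}\label{l:basic}
Let $0\le a\le b$ and $\frac12\le b\le1$. Put $z=rae$, $w=rbe'$ and
\[
Y=\int_0^\infty r^2\,\E\big(|T_wA\,T_zH|+|H\,T_{z+w}A|\big)\dd r .
\]
Then $|Y|_l\ls|A|_0|H|_l$ for $l\ge0$, uniformly in $a$ and $b$.
\end{lem}
\begin{proof}
The second term is at most $C|A|_{L^1}|H|$. For the first, let $v_*=v+z+w$. Since $z\perp w$, we have $T_wm\,T_zm=mm_*$. Since $|z|\le|w|=|v_*-(v+z)|$, we have $\jp v\ls\jp{v+z}\jp{v_*}$. So the weight passes to $H$ at the cost of a power of $\jp{v_*}$.

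Now apply the Cauchy-Schwarz inequality in $(r,e,e')$. The vectors $z+w$ and $w-z$ are uniformly distributed on the sphere of radius $r\sqrt{a^2+b^2}$. Hence
\[
\int r^2\,\E\big(\jp{v_*}^{2l}m_*^2\big)\dd r\ls1,\qquad
\iint r^2\,\E\,|T_w(A/m)\,T_z(W_lh)|^2\dd r\dd v\ls|A|_0^2|H|_l^2 .\qedhere
\]
\end{proof}

The next lemma is the cancellation lemma of \cite{ADVW} for the measure $\Theta^\rg$.

\begin{lem}\label{l:canc}
We have $\int(T_wA-T_{z+w}A)\dd\Theta^\rg=S*A$, where $|S(y)|\ls\jp y^\gamma$.
\end{lem}
\begin{proof}
Let $\Psi(r)=(1-\psi(r/r_0))r^{\gamma+1+2s}$. By \eqref{theta} and $b\dd b=r\dd r$,
\[
S(y)=\frac{8\pi(1-s)}{|y|}\int_\eps^{\infty}a^{-1-2s}\Big[\Psi\big(\sqrt{a^2+|y|^2}\big)1_{a\le|y|}-\Psi(|y|)1_{\sqrt2a\le|y|}\Big]\dd a .
\]
The bracket is $O(a^2|y|^{\gamma-1+2s})$. It vanishes if $a>|y|$ or $|y|\le r_0/\sqrt2$.
\end{proof}

\begin{prop}\label{p:reg}
For $l,l_1,l_2\ge0$ with $l_1+l_2=2l$,
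\begin{align}
|Q^\rg(A,H)|_l&\ls|A|_0|H|_{2,l},\label{ra}\\
|\jp{Q^\rg(A,H),\omega_lU}|&\ls\big(|A/m|_{W^{1,\infty}}+|A|_0\big)\,|H|_{*,l_1}|U|_{*,l_2}.\label{rb}
\end{align}
\end{prop}
\begin{proof}
By symmetry in $z$,
\[
Q^\rg(A,H)=\int T_wA\,\Delta_zH\dd\Theta^\rg+H\,(S*A),\qquad|S*A|\ls|A|_0 .
\]
By \eqref{theta}, $|z|^2\dd\Theta^\rg\ls(1-s)\vs^{1-2s}\dd\vs\,r^2\dd r\dd\mathbb P$, and the measure in $\vs$ has mass at most $\frac12$. So \eqref{ra} follows from \eqref{taylor} and Lemma \ref{l:basic}. In \eqref{rb}, the part $|z|\ge1$ is handled by the same lemma, because $1\le|z|^2$ there.

Now let $|z|\le1$. The ratio $T_wm/m$ is invariant under $T_z$, so
\[
\jp{T_wA\,\Delta_zH,\omega_lU}=-\tfrac12\big\langle D_z\big(W_l^2u\,T_w(A/m)\big),\,D_z(h\,T_wm)\big\rangle .
\]
The integrand is bounded by
\[
C|A/m|_{W^{1,\infty}}W_l^2\,T_wm^{1/2}\,(|D_zu|+|z||u|)(|D_zh|+|z||h|).
\]
Since $\gamma+1+2s\le0$, the integral of $r^{\gamma+1+2s}T_wm^{1/2}$ over $\{w\perp z,\ r\ge r_0\}$ is bounded. The last form of \eqref{theta} and the Cauchy-Schwarz inequality give \eqref{rb}.
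\end{proof}

\section{Coercivity estimate}\label{s:coer}
We use two elementary facts. First, by Plancherel's theorem,
\begin{equation}\label{planch}
\E|D_{ae}u|^2_{L^2}\sim\int\min(1,a^2|\xi|^2)|\hat u|^2\dd\xi .
\end{equation}
Second, for $\rho\ge1$,
\begin{equation}\label{Lam}
\Lambda(\rho):=(1-s)\int_0^1a^{-1-2s}\min(1,\rho^2a^2)\dd a=\frac12+\frac{\rho^{2s}-1}{2s}\ge\frac12+\log\rho .
\end{equation}
Note also that $\Lambda(\lambda\rho)\le\lambda^2\Lambda(\rho)$ for $\lambda\ge1$.

\subsection{Coercivity in the regular region}

\begin{prop}\label{p:coer}
Let $l\ge6$ and $F=\mu+mf\ge0$. If $|W_1f|_{L^\infty}+|\na f|_{L^\infty}$ is small enough, depending on $l$, $r_0$ and $\gamma$, then
\[
\jp{Q^\rg(F,U),\omega_lU}\le-c|U|^2_{*,l-5}+C|U|_0^2 ,
\]
where $c>0$ does not depend on $r_0$.
\end{prop}
\begin{proof}
Put $G=m+f$ and $W=W_l$. Use $uu'=\frac12(u^2+u'^2-(u'-u)^2)$ and the change of variables $(v,z,w)\to(v+z,-z,w)$. The left side becomes $-\frac12\mathcal N+\frac12\int Vu^2\dd v$, where
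\begin{align*}
\mathcal N&=\iint W^2m_*G'_*|D_zu|^2\dd v\dd\Theta^\rg,\\
V&=-W^2\int(m'_*-m_*)(G'_*-G_*)\dd\Theta^\rg+W^2\,S*F+\int(W'^2-W^2)m'_*G_*\dd\Theta^\rg .
\end{align*}

{\it Step 1: Gain of weight.} Put $\Lambda_\gamma(v)=\jp v^\gamma\Lambda(\jp v)$. The images of $\min(1,|z|^2)\Theta^\rg$ under $w$ and under $z+w$ have densities $O(\Lambda_\gamma)$. Hence
\begin{equation}\label{marg}
\int\min(1,|z|^2)\big(m_*^{1/2}+(m'_*)^{1/2}\big)\dd\Theta^\rg\ls\Lambda_\gamma(v).
\end{equation}
So the contribution of $f$ to the first term of $V$ is $O(|f|_{W^{1,\infty}}W^2\Lambda_\gamma)$. The second term is $O(W^2\jp v^\gamma)$ by Lemma \ref{l:canc}.

In the third term, the part of $(W'^2-W^2)G_*$ which is even in $z$ is $O(|z|^2W^2/\jp v)$ for $|z|\le1$. For $|z|\ge1$ we use $|z|\le|v|+|v'_*|$ and $|z|\le\jp{v_*}\jp{v'_*}$ to get
\[
|W'^2-W^2|\ls W^2\jp v^{-1}\jp{v_*}\jp{v'_*}^{2l}.
\]
Since $\jp vG$ is bounded, \eqref{marg} shows that the third term is $O(W^2\Lambda_\gamma/\jp v)$.

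It remains to bound $\int(m'_*-m_*)^2\dd\Theta^\rg$ from below. Let $|v|\ge3$, and restrict to $p=v+w\in B_1$. Let $p_\perp$ be the component of $p$ orthogonal to $w$, so that $|p_\perp|=|p\wedge v|/|w|$. On one third of the circle $\{e\perp w\}$ we have $p\cdot e\ge|p_\perp|/2$, and there
\[
m(p)-m(p+ae)\gtrsim|p_\perp|\min(1,a).
\]
Since $\int_{B_1}|p_\perp|^2\dd p\sim1$ and $\eps^{2-2s}\le\frac12$, \eqref{theta} gives $\int(m'_*-m_*)^2\dd\Theta^\rg\gtrsim\Lambda_\gamma(v)$.

By \eqref{Lam}, we conclude that $V\le-c'W^2\Lambda_\gamma$ for large $|v|$. Since $\gamma>-7$, it follows that $V\le-2W_{l-7/2}^2+C$ everywhere.

{\it Step 2: Gain of regularity.} We may assume $F\ge\mu/2$ on $B_3$. If $|z\cdot v|\le|z|$, the plane $v+z^\perp$ meets $B_3$ in a disc of radius at least $\sqrt8$. Therefore
\begin{equation}\label{cone}
\int_{w\perp z,\ |w|\ge1}1_{B_3}(v+w)\,r^{\gamma+1+2s}\dd w\gtrsim\jp v^{-6}\qquad\text{if }|z\cdot v|\le|z|\le1 .
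\end{equation}
Only $r\ge1\ge2r_0$ is involved here. So, with a constant independent of $r_0$,
\[
\mathcal N\gtrsim\iint1_{|z\cdot v|\le|z|}W_{l-3}^2|D_zu|^2K(z)\dd z\dd v .
\]

Take a partition $\sum_j\chi_j^2=1$ by translates of a smooth function, with $\chi_j$ supported in $B(v_j,\frac12)$. The set $E_j=\{e:|e\cdot v_j|\le\frac12\}$ has measure $\gtrsim\jp{v_j}^{-1}$ on the sphere. The set of $e$ where $|\sin(ae\cdot\xi/2)|\le\eta\min(1,a|\xi|)$ has measure $O(\eta)$. Hence
\[
\int_{E_j}\sin^2(ae\cdot\xi/2)\dd e\gtrsim\jp{v_j}^{-3}\min(1,a^2|\xi|^2).
\]
By Plancherel's theorem,
\[
[\chi_ju]_0^2\ls\jp{v_j}^3\int_{z/|z|\in E_j}|D_z(\chi_ju)|^2_{L^2}K\dd z .
\]
We have $D_z(\chi_ju)=\chi_jD_zu+(D_z\chi_j)T_zu$. Moreover $|z\cdot v|\le|z|$ for $z/|z|\in E_j$ and $v$ in the support of $\chi_j$. Multiplying by $\jp{v_j}^{2l-10}$ and summing gives $[u]^2_{l-5}\ls\mathcal N+|U|^2_{l-7/2}$. Together with Step 1, this proves the proposition.
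\end{proof}

\subsection{A lower bound near vacuum}

\begin{lem}\label{l:harnack}
Assume case (B), and let $0<\sigma\le1$. There is $N_1=N_1(\gamma,\sigma)\ge16$ with the following property. Let $F\ge0$ solve \eqref{eqe} on $[0,T]$, with $\|F-\mu\|_{X_{N_1}}\le1$ and $F\ge\mu/2$ for $|v|\le3$. Then for $|\nu|\le10$ and $0<t\le T$,
\begin{equation}\label{harnack}
|Z^\nu F|^2\le C\jp v^C\big(\tau^{-1-\sigma}mF+\eps^4m^2\big).
\end{equation}
\end{lem}
\begin{proof}
Fix $(t_0,x_0,v_0)$ and put $\tau=\tau(t_0)$. Let $n\ge11$ be an integer to be chosen, and let $N_1=5n+16$. We write $\mathsf C$ for constants of the form $C\jp{v_0}^C$ with $C=C(n,\gamma)$. Set
\[
\Phi(t,y,\zeta)=F\big(t,\,x_0+y+(t-t_0)v_0,\,v_0+\zeta\big)/m(v_0).
\]
For $|\zeta|\le1/\jp{v_0}$, all derivatives of $\Phi$ of order at most $n$ are bounded by $\mathsf C$.

Let $2\eps\le\eta\le\eta_0$. Here $\eta_0=1/\mathsf C$ is so small that $1/\eta_0$ dominates the finitely many products of constants $\mathsf C$ which occur in Steps 1 and 2.

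We use the following consequence of Taylor's formula and the equivalence of norms on polynomials. If $g\ge0$ on a fixed convex body, and $\bar g$ is its mean over a ball of radius $\varrho\le1$ inside that body, then
\begin{equation}\label{poly}
|g|_{C^{n-1}}\le C\varrho^{-n}\big(\bar g+|\na^ng|_{L^\infty}\big).
\end{equation}

{\it Step 1: A differential inequality.} Let $|\zeta|\le\eta$, $v=v_0+\zeta$ and $\rho=\eta^{3/(2-2s_0)}\le\eta/2$. We split $Q(F,F)$ at $|z|=\rho$.

On $|z|\le\rho$ we use \eqref{key}. By \eqref{theta} and \eqref{s0},
\[
\int_{|z|\le\rho}|z|^2\min(1,|w|^2)\dd\Theta\ls\int_0^\rho a^{1-2s_0}\dd a\int_0^\infty\min(1,r^2)\,r^{\gamma+2+2s_0}\dd r\ls\eta^3 .
\]
So this part is at least $-C\eta^3(\sup_{B(v,\rho)}|\na^2F|+F)$.

On $|z|>\rho$, the loss term is at most $C\rho^{-7}F$. In the gain term we keep only $z\in\Omega$, where $\Omega$ is the ball of radius $\eta/(8\jp v)$ centered at a point $z_0\perp v$ with $|z_0|=3\eta/4$. Let $\bar\Phi$ be the mean of $\Phi(t,y,\cdot)$ over $\zeta+\Omega$. By \eqref{cone} and $1-s\ge1-s_0$, the gain term is at least $m(v_0)\bar\Phi/\mathsf C$.

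Let $\mathcal S(t,y,\zeta)$ be the mean of $\Phi(t,y,\cdot)$ over $B(\zeta,\eta)$. By \eqref{poly},
\[
\mathcal S+\eta^2\sup_{B(\zeta,\eta)}|\na_\zeta^2\Phi|\le\mathsf C(\bar\Phi+\eta^n).
\]
Thus, up to an error $\eta^n$, half of the gain term absorbs the term with $\na^2F$. With $A_1=1+21/(2-2s_0)$, we obtain
\begin{equation}\label{diffineq}
(\pa_t+\zeta\cdot\na_y)\Phi+\eta^{-A_1}\Phi\ge\eta\mathcal S-2\eta^n .
\end{equation}

{\it Step 2: Integration along characteristics.} Let $\lambda=\eta^{A_1}\tau\le t_0$. For $t_0-\lambda\le t_1\le t_0$, \eqref{diffineq} and $\Phi\ge0$ give
\begin{equation}\label{duh}
\Phi(t_1,0,\zeta)+\lambda\eta^n\gtrsim\eta\int_{t_0-\lambda}^{t_1}\mathcal S\big(t_2,-(t_1-t_2)\zeta,\zeta\big)\dd t_2 .
\end{equation}
Let $\Phi_0=\Phi(t_0,0,0)$. Let $\Phi_1$ and $\Phi_2$ be the means of $\Phi$ over
\[
[t_0-\lambda,t_0]\times\{0\}\times B_\eta\qquad\text{and}\qquad[t_0-\lambda,t_0-\lambda/2]\times B_{\lambda\eta/8}\times B_{\eta/2},
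\]
respectively. First take $t_1=t_0$ and $\zeta=0$ in \eqref{duh}. Then average \eqref{duh} over $t_1\ge t_0-\lambda/4$ and $|\zeta|\le\eta/2$. This yields
\[
\eta\lambda\Phi_1\ls\Phi_0+\lambda\eta^n,\qquad\eta\lambda\Phi_2\ls\Phi_1+\lambda\eta^n .
\]
We apply \eqref{poly} in the variables $((t-t_0)/\lambda,\,y/(\lambda\eta),\,\zeta/\eta)$. At $(t_0,0,0)$ it gives
\[
\eta^{|\beta|}|\pa_\zeta^\beta\Phi|\ls\Phi_1+\eta^{n-1},\qquad(\lambda\eta)^{|\alpha|}\eta^{|\beta|}|\pa_y^\alpha\pa_\zeta^\beta\Phi|\ls\Phi_2+\eta^{n-1}.
\]

Let $q=|Z^\nu F(t_0,x_0,v_0)|/m(v_0)$. Put $\tau_\alpha=1$ if $\alpha=0$, and $\tau_\alpha=\tau$ otherwise. With $A_2=12A_1+20$, which does not depend on $n$, we have proved
\begin{equation}\label{qq}
\tau_\alpha q\le\eta^{-A_2}\big(\Phi_0/\tau+\eta^n\big).
\end{equation}

{\it Step 3: Choice of $\eta$.} We have $q\le C_1\tau_\alpha$ for some $C_1\ge2$, and we may assume $q>0$. Put $\tilde q=q/C_1\le\tau_\alpha$. Choose $n\ge A_2+2A_2/\sigma$ and $\eta=\eta_0\tilde q^{\,\sigma/A_2}$.

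If $\eta<2\eps$, then $\tilde q\le(\eta/\eta_0)^2\le\mathsf C\eps^2$, and \eqref{harnack} holds. Otherwise \eqref{qq} applies, and $\eta^{n-A_2}\le\tilde q^2\le\frac12\tau_\alpha q$. Hence
\[
\mathsf C\,\Phi_0\ge\tau\tau_\alpha\tilde q^{\,1+\sigma}\ge\tau^{1+\sigma}\tilde q^2,
\]
because $\tau_\alpha\ge\tau^\sigma\tilde q^{\,1-\sigma}$. This is \eqref{harnack}.
\end{proof}

\subsection{Coercivity in the singular region}
In case (B), fix $p\in(2s_0,\kappa)$ and put $\vartheta=p/\kappa<1$. Fix $\sigma\in(0,1]$ with $(1+\sigma)\vartheta\le2-\vartheta$, and let $N_1$ be given by Lemma \ref{l:harnack}. In case (A), put $N_1=16$.

\begin{prop}\label{p:J}
Let $F$ be as in Proposition \ref{p:sing}. In case (B), assume also the hypotheses of Lemma \ref{l:harnack}. For every $\eta>0$ and all sufficiently small $r_0$,
\[
\cJ(U)\le\eta\big(\cM(U)+[u]_0^2\big)+C_{\eta,r_0}\,\tau^{-1}|U|_0^2 .
\]
\end{prop}
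\begin{proof}
Since $|z|\le|w|$, \eqref{planch} gives $|z|^2\E|D_wu|^2_{L^2}\ls|w|^2\E|D_zu|^2_{L^2}$. By \eqref{theta}, with a constant independent of $r_0$,
\begin{equation}\label{easy}
\iint r^j\big(|z|^2|D_wu|^2+|w|^2|D_zu|^2\big)\dd v\dd\Theta^\sg\ls[u]_0^2\int_0^{2r_0}r^{\gamma+4+2s+j}\dd r .
\end{equation}
In case (A), the last integral is $O(r_0^d)$ for $j=0$, and the proposition follows. In case (B), we take $j=2$ to bound the part of $\cJ$ containing $r^2$ by $Cr_0^{\gamma+7}[u]_0^2$. It remains to treat the part containing $|q|$, where $q=q_\nu$ and $|\nu|\le8$.

{\it Step 1: Moving the differences onto $qu$.} By \eqref{theta} and \eqref{s0}, this part is at most
\[
C\int_{\eps\le|y|\le1}|y|^{-3-2s_0}\int|q||D_yu|^2\dd v\dd y .
\]
We have the identities
\begin{gather*}
\int|q||D_yu|^2\dd v=-\int u\,\big(2|q|\Delta_yu+(D_{-y}|q|)\,D_{-y}u\big)\dd v,\\
q\Delta_yu=\Delta_y(qu)-u\Delta_yq-\frac12\sum_\pm D_{\pm y}q\,D_{\pm y}u .
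\end{gather*}
Since $|D_y|q||\le|D_yq|$, and $D_yq=y\cdot\na q+O(|y|^2)$, they give
\[
\int|q||D_yu|^2\dd v\ls|u|_{L^2}\big(|\Delta_y(qu)|_{L^2}+|y|\,|D_y(u\na q)|_{L^2}+|y|^2|u|_{L^2}\big).
\]
Put $|g|_{(p)}=|\min(\jp\xi,1/\eps)^p\hat g|_{L^2}$. Since $p<2$, for $\eps\le|y|\le1$ we have
\[
|\Delta_yg|_{L^2}+|y||D_yg|_{L^2}\ls|y|^p|g|_{(p)}.
\]
Since $p>2s_0$, we can integrate in $y$. Interpolating between $L^2$ and $|\cdot|_{(\kappa)}$, we obtain
\begin{equation}\label{J1}
\cJ(U)\le Cr_0^{\gamma+7}[u]_0^2+C|U|_0^2+C|U|_0^{2-\vartheta}\sum_{\tilde q}|\tilde qu|_{(\kappa)}^\vartheta .
\end{equation}
Here $\tilde q$ runs over the $q_\nu$ with $|\nu|\le8$ and their first derivatives in $v$. The first constant does not depend on $r_0$.

{\it Step 2: Control by $\cM$.} We claim that
\begin{equation}\label{korn}
|g|^2_{(\kappa)}\ls\int|D_zD_wg|^2_{L^2}\dd\Theta^\sg+|g|_{L^2}^2 .
\end{equation}
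The integral has the symbol $16\int\sin^2(z\cdot\xi/2)\sin^2(w\cdot\xi/2)\dd\Theta^\sg$. For $|\xi|\ge4/r_0$, put $\lambda=\max(|\xi|^{-1},\eps)$ and restrict to
\[
a\in[\lambda,2\lambda],\qquad b\in[2\lambda,3\lambda],\qquad|e\cdot\xi|,\,|e'\cdot\xi|\ge|\xi|/2 .
\]
On this set $\dd\Theta^\sg\sim\lambda^{\gamma+1}\dd a\dd b\dd\mathbb P$. The means of the squared sines in $a$ and $b$ are bounded below, because $\lambda|\xi|\ge1$. So the symbol is $\gtrsim\lambda^{\gamma+3}=\lambda^{-2\kappa}$, which proves \eqref{korn}.

Now write $\tilde qu=gU$ with $g=\tilde q/m$. By Lemma \ref{l:harnack},
\[
g^2+|\na g|^2\ls\tau^{-1-\sigma}m^{-7/4}F+\eps^4m^{-1},\qquad\sup_{B(v,2)}|\na^2g|\ls m^{-1/2}.
\]
We square the four terms of \eqref{leib} and integrate.
\begin{itemize}
\item The first gives at most $C(\tau^{-1-\sigma}\cM(U)+|U|_0^2)$, because $\eps^4\le|z|^2|w|^2$ on the support of $\Theta_\eps$.
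\item In the second we use $|D_zg|\le|z||T_z\na g|+C|z|^2m^{-1/2}$ and translate by $z$. Since $m^{1/4}Fe^{C|v|}\ls q_0$, it gives at most $C\tau^{-1-\sigma}\cJ(U)$. The third is treated in the same way.
\item The fourth gives at most $C|U|_0^2$, by \eqref{taylor}.
\end{itemize}
Thus \eqref{korn} yields
\[
|\tilde qu|^2_{(\kappa)}\ls\tau^{-1-\sigma}\big(\cM(U)+\cJ(U)\big).
\]
By Young's inequality, for any $\eta'>0$ the last term of \eqref{J1} is at most
\[
\eta'\big(\cM(U)+\cJ(U)\big)+C_{\eta'}\,\tau^{-(1+\sigma)\vartheta/(2-\vartheta)}|U|_0^2 .
\]
The exponent of $\tau$ is at least $-1$. We absorb $\eta'\cJ(U)$ into the left side of \eqref{J1}, and the proof is complete.
\end{proof}

\subsection{Spectrum-gap type estimate}
Let $\cL H=-\bQ(\mu,H)$. Let $\mathbf P$ be the orthogonal projection in $L^2(\mu^{-1}\dd v)$ onto $\mu\mathcal V$, where $\mathcal V=\mathrm{span}\{1,v,|v|^2\}$. The usual symmetries give $\cL\mathbf P=0$ and
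\[
\jp{\cL H,H/\mu}=\frac14\iint\mu\mu_*|D_zD_w\phi|^2\dd v\dd\Theta_\eps,\qquad\phi=H/\mu .
\]
We need the following remark. If $\pa_e\pa_{e'}\phi=0$ on a connected open set for all orthonormal pairs, then $\na^2\phi$ is a multiple of the identity there. Differentiating once more shows that the multiple is constant. Hence $\phi$ coincides with an element of $\mathcal V$ on that set.

\begin{lem}\label{l:gap}
For every $\eta>0$ and all sufficiently small $\eps$,
\[
|(1-\mathbf P)H|_{5,0}^2\le\eta|H|^2_{6,0}+C_\eta\jp{\cL H,H/\mu}.
\]
\end{lem}
\begin{proof}
We may assume $\mathbf PH=0$. The norm $|\cdot|_{6,0}$ is compact with respect to $|\cdot|_{5,0}$. By the remark above and an argument by contradiction, there is $n=n(\eta)$ such that
\[
|H|^2_{5,0}\le\frac\eta2|H|^2_{6,0}+n\int_{B_n}\E|\pa_e\pa_{e'}\phi|^2\dd v .
\]
For $v\in B_n$ and $r\le\rho\le1$, the Sobolev embedding gives
\[
D_zD_w\phi=|z||w|\big(\pa_e\pa_{e'}\phi+O_n(\rho|H|_{6,0})\big).
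\]
For small $\eps$ we also have $\int_{r\le\rho}|z|^2|w|^2\dd\Theta_\eps\gtrsim\rho^{\gamma+7}$, uniformly in $s$. So the integral over $B_n$ is at most $C_{n,\rho}\jp{\cL H,H/\mu}+C_n\rho^2|H|^2_{6,0}$. Take $\rho$ small.
\end{proof}

\begin{lem}\label{l:macro}
There is a bounded quadratic form $I_0$ on $L^2(\mu^{-1}\dd x\dd v)$ with the following property. If $\pa_tH+v\cdot\na_xH=Y$ and $\int\mathbf PH\dd x=0$, then
\[
\frac{\dd}{\dd t}I_0(H)+\|H\|_0^2\ls\|(1-\mathbf P)H\|_0^2+\|Y\|_0^2 .
\]
\end{lem}
\begin{proof}
We argue on each Fourier mode $k$ in $x$. The mode $k=0$ is trivial. For $k\ne0$, rotate so that $k=(|k|,0,0)$. For a real polynomial $P$, put $M_P=\int P\hat H\dd v$. Then $\pa_tM_P+i|k|M_{v_1P}=O(|\hat Y|_0)$. Since $|k|\ge1$,
\[
|M_{v_1P}|^2+\frac{\dd}{\dd t}\frac{\operatorname{Im}(M_P\overline{M_{v_1P}})}{|k|}\ls(|M_P|+|\hat Y|_0)\,|\hat H|_0 .
\]
Call $P$ good if for every $\eta>0$ there is a quadratic form $I$, bounded uniformly in $k$, such that
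\[
|M_P|^2+\frac{\dd}{\dd t}I\le\eta|\hat H|_0^2+C_\eta\big(|(1-\mathbf P)\hat H|_0^2+|\hat Y|_0^2\big).
\]
Good polynomials form a vector space. It contains all polynomials orthogonal to $\mathcal V$ in $L^2(\mu\dd v)$, and it is stable under multiplication by $v_1$.

Suppose that $P_0\in\mathcal V$ is orthogonal to this space. Then $v_1^3P_0\in\mathcal V$, which forces $P_0=0$. So all polynomials are good. We conclude by summing over a basis of $\mathcal V$ with $\eta$ small.
\end{proof}

\section{Well-posedness and grazing limit}\label{s:main}

\subsection{A priori estimate}
One stability estimate will give existence, uniqueness and the grazing limit. Let $N\ge16$, and assume case (A) or (B). Let $F\ge0$ be a solution of \eqref{eqe} on $[0,T]$. Assume $F\in C([0,T];X_N)$ if $\eps>0$, and $F\in L^\infty([0,T];X_{N+8})$ if $\eps=0$. Let $\bar F$ be a function, of any sign, with
\[
\pa_t\bar F+v\cdot\na_x\bar F=Q(\bar F,\bar F)+\Sigma .
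\]
Suppose that on $[0,T]$
\begin{equation}\label{hyp}
\|F-\mu\|_{X_{\max(N,N_1)}}\le\delta_1,\qquad\|\bar F-\mu\|_{X_{N+8}}\le M .
\end{equation}
Put $R=F-\bar F$ and $R_\nu=Z^\nu R$, and define $F_\nu$ and $\bar F_\nu$ in the same way. Set
\[
\cE=\sum_{|\nu|\le N}\|R_\nu\|^2_{\ell_N(\nu)},\qquad\cD=\sum_{|\nu|\le N}\|R_\nu\|^2_{*,\ell_N(\nu)-5},\qquad\cH=\sum_{|\nu|\le N}\|R_\nu\|_0^2 .
\]

\begin{prop}\label{p:energy}
There are $\delta_1,c,C_0>0$, independent of $M$, such that \eqref{hyp} implies
\begin{equation}\label{energy}
\frac{\dd}{\dd t}\cE+c\cD\le C_0\frac{\dot\tau}\tau\cE+C_M\cH+C\|\Sigma\|^2_{X_{N+1}} .
\end{equation}
\end{prop}
\begin{proof}
Fix $\nu=(\alpha,\beta)$ with $|\nu|\le N$, and put $l=\ell_N(\nu)$. We apply $Z^\nu$ to the equation for $R$ and pair with $\omega_lR_\nu$. Call a term harmless if it is bounded by $\eta\cD+C_{\eta,M}\cH$ for every $\eta>0$. By \eqref{interp}, the following terms are harmless:
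\begin{itemize}
\item $\cH^{1/2}\cD^{1/2}$;
\item $\|R_{\nu'}\|_{l+5}\,\cD^{1/2}$, if $|\nu'|\le N$ and $\ell_N(\nu')\ge l+11$;
\item $\|R_{\nu'}\|_{*,l+5}\,\cD^{1/2}$, if $|\nu'|<N$ and $\ell_N(\nu')\ge l+11$.
\end{itemize}
Note that removing one derivative raises $\ell_N$ by at least $33$, and adding one lowers it by at most $44$.

{\it Step 1: Transport and source.} We have
\[
[Z^\nu,v\cdot\na_x]=\tau^{-1}\sum_i\beta_iZ^{(\alpha+e_i,\beta-e_i)},\qquad\ell_N(\alpha+e_i,\beta-e_i)=l+11 .
\]
When $\tau=1$, this term is harmless. When $\tau=t<1$, it contributes $O(\cE/t)$, and so does the time derivative of $\tau^{|\alpha|}$. The source contributes at most $\|\Sigma\|_{X_{N+1}}\cD^{1/2}$.

{\it Step 2: The regular region.} By Leibniz's rule we must estimate $Q^\rg(F_{\nu_1},F_{\nu_2})-Q^\rg(\bar F_{\nu_1},\bar F_{\nu_2})$ for $\nu_1+\nu_2=\nu$. We write this difference as
\[
Q^\rg(A,R_{\nu_2})+Q^\rg(R_{\nu_1},H),\qquad
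(A,H)=\begin{cases}(F_{\nu_1},\bar F_{\nu_2}),&|\nu_1|\le N/2,\\(\bar F_{\nu_1},F_{\nu_2}),&|\nu_1|>N/2.\end{cases}
\]
We always take $A$ and $H$ in $L^\infty_x$. In both cases $\sup_x|H|_{2,l+5}\le C_M$; in the second case this holds because $|\nu_1|>8$. So $Q^\rg(R_{\nu_1},H)$ is harmless by \eqref{ra}.

The term $Q^\rg(A,R_{\nu_2})$ is harmless by \eqref{ra} if $|\nu_1|\ge3$, since $3\cdot33-2\cdot44=11$. It is harmless by \eqref{rb} if $|\nu_1|=1$ or $2$. If $\nu_1=0$, Proposition \ref{p:coer} bounds it by $-c\|R_\nu\|^2_{*,l-5}+C\cH$.

{\it Step 3: The singular region.} Since $\bQ^\sg$ is symmetric, we may assume $|\nu_1|\le|\nu_2|$. The terms are then
\[
\bQ^\sg(F_{\nu_1},R_{\nu_2})+\bQ^\sg(\bar F_{\nu_2},R_{\nu_1}).
\]
The second is harmless by Lemma \ref{l:crude}, because $N/2+4\le N$. So is the first when $|\nu_2|\le N-4$, because $N/2+8\le N$.

If $|\nu_2|\ge N-3$, then $|\nu_1|\le3$. We apply \eqref{sa} if $\nu_1=0$, \eqref{sb} if $|\nu_1|=1$, and \eqref{sc} if $|\nu_1|=2$ or $3$. After summation over $\nu$, these terms contribute at most
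\[
\sum_{N-3\le|\nu|\le N}\int\Big(-\frac14\cM(R_\nu)+C_*\cJ(R_\nu)\Big)\dd x .
\]

Neither $C_*$ nor the constant $c$ of Step 2 depends on $r_0$. So we can fix $r_0$ by Proposition \ref{p:J} in such a way that this sum is at most $\frac c2\cD+C\tau^{-1}\cH$. We then fix $\delta_1$ so that Proposition \ref{p:coer} and Lemma \ref{l:harnack} apply. Finally we fix $\eta$ in the harmless terms. Since $\tau^{-1}\le1+\dot\tau/\tau$ and $\cH\le\cE$, we obtain \eqref{energy}.
\end{proof}

\begin{prop}\label{p:global}
Assume \eqref{hyp} with $M=1$, and let $\tau=1$ on $[T_0,T]$. Assume also that $\|\bar F-\mu\|_{X_N}\le\delta_1$ and $\int\mathbf PR\dd x=0$ on this interval. If $\delta_1$ is small enough, then
\begin{equation}\label{global}
\sup_{[T_0,T]}\|R\|^2_{X_N}+\int_{T_0}^T\|R\|^2_{X_{N-1}}\dd t\le C\Big(\|R(T_0)\|^2_{X_N}+\int_{T_0}^T\|\Sigma\|^2_{X_{N+1}}\dd t\Big),
\end{equation}
where $C$ does not depend on $T$.
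\end{prop}
\begin{proof}
We have to absorb the term $\cH$ in \eqref{energy}.

{\it Step 1: High frequencies.} Let $u=R_\nu/m$, and write its equation as $\pa_tu+v\cdot\na_xu=g$. We use the decompositions of the previous proof. The second bound of Lemma \ref{l:crude} and the bound \eqref{rb} with $l=0$ handle the terms of highest order. This gives
\[
\|g\|_{L^2_xH^{-4}_v}\ls\cD^{1/2}+\|\Sigma\|_{X_N}.
\]
In the Fourier variables $(k,\xi)$ the equation reads $\pa_t\hat u-k\cdot\na_\xi\hat u=\hat g$. For $\lambda,k_0\ge1$, put
\[
I_\nu=\sum_{|k|\ge k_0}\int\frac{k\cdot\xi}{|k|^2}\,\psi(|\xi|/\lambda)\,|\hat u|^2\dd\xi .
\]
The derivative $k\cdot\na_\xi$ of the multiplier is bounded, and it equals $1$ for $|\xi|\le\lambda$. Hence $|I_\nu|\ls\lambda k_0^{-1}\cE$, and
\[
\frac{\dd}{\dd t}I_\nu+\|\hat u\|^2\le C\|1_{|\xi|>\lambda}\hat u\|^2+C\frac{\lambda^5}{k_0}\big(\cD+\|\Sigma\|^2_{X_N}\big)+\|1_{|k|<k_0,\,|\xi|\le\lambda}\hat u\|^2 .
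\]
By \eqref{planch} and \eqref{Lam}, the first term on the right is $O(\cD/\log\lambda)$ for small $\eps$.

The function $u$ is a sum of derivatives of $P(v)R/m$, with $P$ a polynomial of degree at most $N$. So the last term is at most $C_{\lambda,k_0}\|W_NR/m\|^2_{L^2}$, and we can apply \eqref{interp} to it.

Choose first $\lambda$ and then $k_0$ large, and sum over $\nu$. For every $\eta>0$ we obtain a quadratic form $I_1$ such that
\begin{equation}\label{high}
\frac{\dd}{\dd t}I_1+\cH\le\eta\big(\cD+\|\Sigma\|^2_{X_N}\big)+C_\eta\|R\|_0^2,\qquad|I_1|\le\eta\cE .
\end{equation}

{\it Step 2: The lowest order.} We have
\[
\pa_tR+v\cdot\na_xR+\cL R=\Gamma:=\tfrac12\bQ(F+\bar F-2\mu,R)-\Sigma .
\]
By \eqref{op1},
\[
\|\Gamma\|_0\ls\delta_1\cH^{1/2}+\|\Sigma\|_0,\qquad\|\cL R\|_0\ls\|(1-\mathbf P)R\|_{5,0}.
\]
Lemmas \ref{l:macro} and \ref{l:gap} give, for every $\eta'>0$,
\[
\frac{\dd}{\dd t}I_0(R)+\|R\|_0^2\le\eta'\cH+C_{\eta'}\int\jp{\cL R,R/\mu}\dd x+C\|\Gamma\|_0^2 .
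\]
We add a large multiple of the inequality
\[
\frac12\frac{\dd}{\dd t}\|R\|_0^2+\int\jp{\cL R,R/\mu}\dd x\le\|\Gamma\|_0\|R\|_0 .
\]
This produces a quadratic form $I_2$ such that
\begin{equation}\label{low}
\frac{\dd}{\dd t}I_2+\tfrac12\|R\|_0^2\le\eta'\cH+C_{\eta'}\big(\delta_1^2\cH+\|\Sigma\|_0^2\big),\qquad0\le I_2\le C_{\eta'}\cE .
\end{equation}

Now combine \eqref{energy}, \eqref{high} and \eqref{low}. We choose $\eta$, $\eta'$ and $\delta_1$ small, in this order. The result is a functional $\tilde\cE\sim\cE$ with
\[
\frac{\dd}{\dd t}\tilde\cE+\frac c2\cD\ls\|\Sigma\|^2_{X_{N+1}}.
\]
Since $\cE=\|R\|^2_{X_N}$ and $\cD\ge\|R\|^2_{X_{N-1}}$, integration gives \eqref{global}.
\end{proof}

\subsection{Global well-posedness}

\begin{proof}[Proof of Theorem \ref{t:main} (well-posedness)]
Let $N\ge\max(24,N_1)$.

{\it Step 1: The truncated problem.} Let $s<1$ and $\eps>0$. On the support of $\Theta_\eps$ we have $r^\gamma\le\eps^\gamma\vs^2$. So Lemma \ref{l:basic} gives $|Q(A,H)|_l\le C_\eps|A|_0|H|_l$, separately for the gain and loss terms. By Leibniz's rule, both terms are bounded bilinear maps on $X_N$.

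Free transport is a strongly continuous group on $X_N$. Hence \eqref{eqe} has a solution $F\in C([0,T);X_N)$, which continues as long as its norm stays bounded. It conserves mass, momentum and energy.

The solution is non-negative. Indeed, the collision frequency is at most $C_\eps\|F\|_{L^\infty_xL^1_v}$. After we add a large multiple of $F$ to both sides, the Picard iteration preserves the sign.

In the next two steps we work on an interval $[0,T]$ on which $\|F-\mu\|_{X_N}\le\delta_1$.

{\it Step 2: Case (A).} Proposition \ref{p:global} with $\bar F=\mu$, $\Sigma=0$ and $T_0=0$ gives \eqref{bound} on $[0,T]$, with $N'=N$.

{\it Step 3: Case (B).} Let $C_2=C_0+C_M$, with the constants of \eqref{energy} for $M=1$. Fix an integer $J\ge\max(N,C_2)$, and put $N'=N+5J+8$. Let
\[
\bar F=\sum_{j\le J}\frac{t^j}{j!}\pa_t^jF(0),
\]
where the coefficients are computed from the equation. By Proposition \ref{p:op} and $Q(\mu,\mu)=0$, for $t\le1$ we have
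\[
\|\bar F-\mu\|_{X_{N+8}}+t^{-J}\|\Sigma\|_{X_{N+1}}\ls\|F_0-\mu\|_{X_{N'}},
\]
uniformly in $\eps$. So \eqref{hyp} holds with $M=1$ if $\delta$ is small.

Since $Q$ is bounded on $X_N$, Gronwall's inequality gives $\|R\|_{X_N}\le C_\eps t^{J+1}$. Hence $t^{-C_2}\cE\to0$ as $t\to0$. By \eqref{energy},
\[
\frac{\dd}{\dd t}\big(t^{-C_2}\cE\big)\ls t^{2J-C_2}\|F_0-\mu\|^2_{X_{N'}}\qquad\text{for }t\le\min(T,1).
\]
Integrating, we find, uniformly in $\eps$,
\[
\|R\|^2_{X_N}\le t^{-2N}\cE\ls\|F_0-\mu\|^2_{X_{N'}}.
\]
This bounds $F-\mu$ in $X_N$ up to time $\min(T,1)$. If $T>1$, we then apply Proposition \ref{p:global} with $\bar F=\mu$ and $T_0=1$. We obtain \eqref{bound} on $[0,T]$.

{\it Step 4: Passage to the limit.} For small $\delta$, \eqref{bound} improves the assumed bound $\delta_1$. So the truncated solutions are global. They are bounded in $X_N$ and uniformly Lipschitz in time with values in $X_{N-5}$.

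The embedding $X_N\subset X_{N-1}$ is compact. Hence a subsequence converges in $C([0,T];X_{N-1})$ for every $T$ as $\eps\to0$. By Proposition \ref{p:op}, the limit $F^s$ solves \eqref{eq}. It is non-negative and satisfies \eqref{bound} and the conservation laws.

For $s$ close to $1$ we are in case (A), with a fixed $d$. The same argument and \eqref{op2} give the solution $F^1$ as a limit along a sequence $s\to1^-$.

{\it Step 5: Uniqueness.} Let $\bar F\in L^\infty([0,T];X_N)$ be another solution with the same datum. We use Proposition \ref{p:energy} with $16$ in place of $N$, with $\eps=0$ and with $F=F^s$.

If $s<1$, then $\Sigma=0$. In case (A), Gronwall's inequality gives $R=0$.

In case (B), fix an integer $J_0>C_0/2$, where $C_0$ is the constant for the index $16$. We require $N_*\ge\max(24,N_1,16+5J_0)$. The two solutions have the same time derivatives at $t=0$ up to order $J_0-1$, so $\cE=O(t^{2J_0})$. By \eqref{energy}, $t^{-C_0}e^{-C_Mt}\cE$ is non-increasing on $(0,1]$, and it tends to $0$ as $t\to0$. So $R=0$ on $[0,1]$. For $t\ge1$ we use Gronwall's inequality.

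Finally, let $\bar F$ solve the Landau equation. By \eqref{op2}, it solves the Boltzmann equation with a source $\Sigma=O(1-s)$ in $X_{17}$. Then \eqref{energy} gives $F^s\to\bar F$ in $X_{16}$ on $[0,T]$ as $s\to1^-$. This determines $\bar F$.
\end{proof}

\subsection{Asymptotic formula for the limit}
We apply Proposition \ref{p:global} with $N-8\ge16$ in place of $N$, and with $\eps=0$, $T_0=0$, $F=F^s$ and $\bar F=F^1$. Its hypotheses follow from \eqref{bound} when $\delta$ is small. Both operators vanish at $\mu$, so
\[
\Sigma=\tfrac12(\bQ^1-\bQ^s)(F^1+\mu,\,F^1-\mu).
\]
By \eqref{op2} and \eqref{bound},
\[
\int_0^\infty\|\Sigma\|^2_{X_{N-7}}\dd t\ls(1-s)^2\int_0^\infty\|F^1-\mu\|^2_{X_{N-2}}\dd t\ls(1-s)^2\|F_0-\mu\|^2_{X_N}.
\]
Since $R(0)=0$, \eqref{global} gives \eqref{graze}. This completes the proof of Theorem \ref{t:main}.

\subsection{Optimality of the range}\label{s:sharp}

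\begin{proof}[Proof of Theorem \ref{t:sharp}]
The derivatives of $F$ in $v$ of order at most $5$ are continuous and $O(m)$. For $r\le1$, the integrand of \eqref{key} equals
\[
\tfrac14|z|^2|w|^2\big(\pa_e^2F\,\pa_{e'}^2F-F\,\pa_e^2\pa_{e'}^2F+O(r)\big).
\]
The region $r\ge1$ gives a bounded contribution. Since $\gamma\le-7$, the integral $\int_\rho^1r^{\gamma+6}\dd r$ diverges as $\rho\to0$, and it dominates $\int_\rho^1r^{\gamma+7}\dd r$. Hence, uniformly and with some $c_s>0$,
\[
\frac{Q^s_\rho(F,F)}{\int_\rho^1r^{\gamma+6}\dd r}\longrightarrow c_s\mathcal K(F),\qquad
\mathcal K(F):=\E\big(\pa_e^2F\,\pa_{e'}^2F-F\,\pa_e^2\pa_{e'}^2F\big).
\]
For $s=1$ the same limit follows from \eqref{landau} below. The hypothesis thus forces $\mathcal K(F)=0$.

Fix $(t,x)$, and put $F_\eta=F+\eta$ with $\eta>0$. Direct differentiation gives
\[
\mathcal K(F_\eta)=-\E\,\pa_e\pa_{e'}\big(F_\eta^2\,\pa_e\pa_{e'}\log F_\eta\big).
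\]
On the other hand, $\mathcal K(F_\eta)=-\eta\,\E\,\pa_e^2\pa_{e'}^2F$ because $\mathcal K(F)=0$. Multiplying by $\log(F_\eta/\eta)$ and integrating by parts, we get
\[
\E\int F_\eta^2|\pa_e\pa_{e'}\log F_\eta|^2\dd v=\eta\,\E\int\log(1+F/\eta)\,\pa_e^2\pa_{e'}^2F\dd v\longrightarrow0\qquad\text{as }\eta\to0 .
\]
By Fatou's lemma, $\pa_e\pa_{e'}\log F=0$ on $\{F>0\}$ for all orthonormal pairs. So on each component of this set, $\log F$ coincides with an element of $\mathcal V$. By continuity of $F$, such a component has no boundary point. Hence $F$ is either zero or a Maxwellian.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{p:op}]
Regard $\cI=\cI(A,H)$ as a function of $\vs$, with $r$, $e$ and $e'$ fixed. It is even and vanishes at $\vs=0$. Put $\cI_*=\lim_{\vs\to0}\vs^{-2}\cI$. We claim that, uniformly in $\vs$,
\begin{equation}\label{app}
\Big|\int_0^\infty r^{\gamma+2}\,\E\big(|\cI_*|+\vs^{-3}|\cI-\vs^2\cI_*|\big)\dd r\Big|_l\ls(|A|_{5,\infty}+|A|_{3,l})\,|H|_{5,l}.
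\end{equation}

Let $r\le1$. By \eqref{taylor}, $\cI=\vs^2(1-\vs^2)r^4\tilde\cI$. Here $\tilde\cI$ is an average of products of derivatives of $A$ and $H$, of total order $4$, at points within distance $1$ of $v$. Differentiating $\tilde\cI$ in $\vs$ costs one more derivative. So this region is estimated as in Lemma \ref{l:crude}.

Let $r\ge1$. Then $\cI$ is a combination of the products $T_{\pm w}A\,T_{\pm z}H$ and $H\,T_{\pm z\pm w}A$, and of the same products with $A$ and $H$ exchanged. Its derivatives in $\vs$ of order at most $3$ are bounded by $r^3$ times such products of derivatives of order at most $3$. Since $r^{\gamma+5}\le r^2$, Taylor's formula in $\vs$ and Lemma \ref{l:basic} bound this region by $|A|_{3,l}|H|_{3,l}$. This proves \eqref{app}.

We have
\[
(1-s)\int_0^{2^{-1/2}}\vs^{1-2s}\dd\vs=2^{s-2},\qquad(1-s)\int_0^{2^{-1/2}}\vs^{2-2s}\dd\vs\le1-s .
\]
So \eqref{theta} and \eqref{app} give \eqref{op1}. They also give the convergence as $\eps\to0$, by dominated convergence, and the expansion
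\[
\bQ^s(A,H)=2^{s-1}\cdot16\pi^2\int_0^\infty r^{\gamma+2}\,\E\,\cI_*\dd r+O(1-s).
\]
The remainder is bounded in $|\cdot|_l$ by $1-s$ times the right side of \eqref{app}.

To identify the main term, note that
\[
\cI_*(F,F)=r^2\big(\pa_e^2F\,\Delta_{re'}F-F\,\Delta_{re'}\pa_e^2F\big).
\]
The mean of $e\otimes e$ for fixed $e'$ is $\frac12(I_3-e'\otimes e')$. Hence
\begin{equation}\label{landau}
8\pi^2\int_0^\infty r^{\gamma+2}\,\E\,\cI_*(F,F)\dd r=\int a^\gamma(y):\big(\na^2F\,\Delta_yF-F\,\Delta_y\na^2F\big)\dd y=Q^1(F,F).
\end{equation}
For the last equality, restrict $a^\gamma$ to $|y|\ge\rho$. The Landau operator then equals $(a^\gamma*F):\na^2F-F\sum_{i,j}a^\gamma_{ij}*\pa_{ij}F$, which is the middle expression of \eqref{landau} restricted to $|y|\ge\rho$. Now let $\rho\to0$. Since $|2^{s-1}-1|\le1-s$, we conclude that $(1-s)^{-1}(\bQ^s-\bQ^1)$ also satisfies \eqref{op1}.

Finally, apply $\pa^\alpha_\beta$ with $|\alpha|+|\beta|\le n$ and use Leibniz's rule. By symmetry we may take as first argument the factor with at most $n/2$ derivatives, and we estimate it in $L^\infty_x$. This is possible because $n/2+9\le n+5$, and because adding at most five derivatives and replacing $n$ by $n+5$ does not decrease the weight $\ell_n$. This proves \eqref{op2} and the convergence in $X_n$.
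\end{proof}

\end{document}
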